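# The dissipative kinks and the shocks in a discrete lossy transmission line beyond the quasi-continuum approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete transmission line with linear inductors, nonlinear capacitors and two kinds of resistors. For any convex–concave voltage–charge law we prove that dissipative kinks of arbitrary amplitude exist in the lattice itself. Two supersonic states are joined by such a kink, for suitable resistances, if and only if an area inequality holds. For small losses the rising kink of a given speed is unique and monotone, and it marks the exact boundary of existence of the shocks. We bound the error of the quasi-continuum kinetic relation and show that strong kinks can be non-monotone.

## I. Introduction

Nonlinear transmission lines serve as pulse-shaping devices and as realisations of the Fermi–Pasta–Ulam–Tsingou (FPUT) chain. A front in such a line is a *shock* if it is supersonic with respect to the state ahead and subsonic with respect to the state behind. It is a *kink* if it is supersonic with respect to both.

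Kogan [1] calculated the kinks of a lossy line with a cubic charge–voltage law in the quasi-continuum approximation. They have a tanh profile, and their end voltages obey an extra condition, the kinetic relation. He noted that the approximation is not controlled and left open whether the waves exist in the lattice. The later paper [2] also works in a continuum.

In the lossless lattice, kinks were constructed by Iooss [3] for small amplitude and by Herrmann and Rademacher [4] for any amplitude (see also [5]). For the damped chain, jump and energy conditions were derived in [6,7]. Herrmann, James and Matthies [8] proved that shocks exist for a convex force and large damping, but a convex force admits no kinks. That kinks limit the existence of shocks is known for continuum equations from Jacobs, McKinney and Shearer [9]. We know of no existence proof for dissipative supersonic kinks in the damped lattice.

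We give such a proof here, with no restriction on the amplitude. The idea is that a certain shock exists for large losses and not for small ones, and that it cannot disappear without a kink appearing on the way. The main results are Theorems 1–3.

Several tools are borrowed. Nonlocal energy identities and their use in topological existence proofs appear in [10,11]. Deformation of a nonlocal front problem into a local one appears in [12]. We also use the sliding method [13] and a min–max characterisation of the kind known for reaction–diffusion fronts [14].

## II. The travelling waves in the lossy line

### A. The circuit equations

Each inductor $L$ is shunted by a resistor $R_L$, and each capacitor is in series with a resistor $R_C$. With $V_n=V(Q_n)$, Kirchhoff's laws give

$$
L\ddot Q_n=\Big(1+\frac{L}{R_L}\frac{d}{dt}\Big)\Delta\big[V(Q_n)+R_C\dot Q_n\big],\tag{1}
$$

where $\Delta$ is the second difference in $n$. As in [2], we keep the exact voltage $R_C\dot Q_n$ on the resistor, which [1] writes as $R_CC\dot V_n$. For $R_L=\infty$, Eq. (1) is the damped FPUT chain.

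We assume throughout that *$V\in C^2(\mathbb R)$, $V'>0$, and $V'$ strictly increases for $Q<Q_*$ and strictly decreases for $Q>Q_*$.* The sound speed is $u=(V'/L)^{1/2}$. We fix a speed $U$ with

$$
\max u(\pm\infty)<U<u(Q_*).\tag{2}
$$

Put $Q_n(t)=q(x)$ with $x=n+Ut$, so that $x=-\infty$ lies ahead of the wave, and define

$$
f=\frac{V}{LU^2},\qquad a=\frac{UL}{R_L},\qquad b=\frac{R_C}{LU}.
$$

All solutions below are bounded and continuous. Let $\Lambda(x)=\max(1-|x|,0)$. Then $\Delta=\partial^2\Lambda*$, and Eq. (1) says that a bounded function has zero second derivative. It is therefore equivalent to

$$
\mathcal R[q]\equiv q-\Lambda*(1+a\partial)\big[f(q)+bq'\big]=h,\tag{3}
$$

with a constant $h$. The derivatives may be put on $\Lambda$.

The function $f'=u^2/U^2$ exceeds 1 exactly on an interval $(\ell_-,\ell_+)$. For $h$ in a bounded interval $(h_-,h_+)$, to which we restrict it, there are three uniform solutions

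$$
q_1<\ell_-<q_0<\ell_+<q_2 .
$$

The outer two increase with $h$. A kink goes from $q_1$ to $q_2$, and a shock goes from $q_1$ to $q_0$. Falling waves reduce to these rising ones by reversing the signs of $Q$ and $V$.

Let $F'=f$ and

$$
W(q)=\tfrac12q^2-F(q)-hq,\qquad D(h)=W(q_2)-W(q_1).
$$

The potential $W$ has minima at $q_1,q_2$ and a maximum at $q_0$. We have $D'=q_1-q_2<0$. Also $D>0$ near $h_-$, where $q_0$ merges with $q_2$, and $D<0$ near $h_+$. Thus $D$ has a single zero $h_M$.

### B. The integral equation

We shall need Eq. (3) with $\Lambda$ replaced by

$$
k=(1-\theta)\Lambda+\tfrac{\theta}{2}e^{-|x|},\qquad 0\le\theta\le1 .
$$

Its Fourier transform satisfies $0\le\hat k\le1$. Consider the finite measure

$$
M_\sigma=\delta-\sigma k-(a\sigma+b)k'-abk''.
$$

*It has a convolution inverse among finite measures if $0\le\sigma<1$, or if $\sigma>1$ and $a+b>0$.*

Indeed, $k''=\Gamma-(2-\theta)\delta$ with a positive measure $\Gamma$ of mass $2-\theta$. So $\delta-abk''$ is inverted by a Neumann series. The other terms of $M_\sigma$ are integrable functions. By Wiener's lemma it suffices to check that $\hat M_\sigma(\omega)\ne0$.

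The imaginary part of $\hat M_\sigma$ is $-(a\sigma+b)\omega\hat k$, which vanishes in three cases:

- If $\omega=0$, then $\hat M_\sigma=1-\sigma$.
- If $\hat k=0$, then $\hat M_\sigma=1$.
- If $a\sigma+b=0$, then $b=0$ and $\sigma<1$, so $\hat M_\sigma=1-\sigma\hat k>0$.

This proves the claim.

Define $G_\sigma=M_\sigma^{-1}*(k+ak')$ and $G=G_0$. These functions are integrable, with $\int G_\sigma=1/(1-\sigma)$, and they depend smoothly on $(\theta,a,b)$ in $L^1$. Equation (3) becomes

$$
q=G*[f(q)+h].\tag{4}
$$

Since $G'$ is a finite measure, differentiation of (4) shows that $q\in C^3$. Its derivatives are bounded in terms of $\sup|q|$, locally uniformly in the parameters.

### C. The energy balance

Write the equation as $q=k*p$, where

$$
p=f(q)+h+[b+af'(q)]q'+abq''.
$$

Introduce the quadratic form with nonnegative kernel

$$
B[p](x)=\iint_{y<x<z}\big[-k'(z-y)\big]\,p(y)p(z)\,dy\,dz .
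$$

Because $k'$ is odd, $B[p]'=p\,(k'*p)=pq'$. For a constant $P$, direct integration gives

$$
B[p-P]=B[p]-Pq+\tfrac12P^2.\tag{5}
$$

The formula for $B[p]'$ shows that

$$
H=B[p]-F(q)-hq-\tfrac{ab}{2}q'^2
\qquad\text{obeys}\qquad
H'=[b+af'(q)]\,q'^2 .\tag{6}
$$

Thus $-H$ is the lattice counterpart of the energy of the fictitious particle in [1].

Let $a+b>0$. As $H$ is bounded, $q'\in L^2$. The higher derivatives are bounded, so $q',q''\to0$ at $\pm\infty$. Then (4) gives $W'(q)\to0$. Hence *every solution tends to uniform states at both ends*, and

$$
\int[b+af'(q)]\,q'^2\,dx=W(q(+\infty))-W(q(-\infty)).\tag{7}
$$

We call this integral the dissipation. For $a=\theta=0$, Eq. (7) is the balance of [6,7]. It shows that a nonconstant solution leaving $q_1$ is a kink or a shock, and that a kink requires $h<h_M$.

### D. The bound on the amplitude

*For $a,b$ in a bounded set, all solutions are bounded by one constant, independent of $h$ and $\theta$.*

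Put $v=f(q)+h$. By (2), $|v|\le\rho|q|+\text{const}$ with some $\rho<1$. As $a+b\to0$ we have $\|G\|_1\to1$ uniformly in $\theta$. So (4) gives the bound when $a+b$ is below some $s>0$.

For $a+b\ge s$, use

$$
(a+b)v'^2\le(\max f')^2\,[b+af'(q)]\,q'^2 .
$$

By (7), $\|v'\|_2$ is bounded. For any $X>0$,

$$
|q-v|=|G*v-v|\le X^{1/2}\|v'\|_2\|G\|_1+2\sup|v|\int_{|z|>X}|G|\,dz .
$$

The kernels $G$ form a precompact subset of $L^1$. We can therefore choose $X$ so that $\rho\,(1+2\int_{|z|>X}|G|)$ stays uniformly below 1. The bound follows.

Consequently, any sequence of solutions with convergent parameters, translated in any way, has a subsequence converging locally in $C^2$ to a solution.

## III. The kinks of arbitrary amplitude

### A. The small losses

*Let $\theta=0$ and $h<h_M$. There is $s_1(h)>0$ such that for $a+b<s_1$ the only solution with $q(-\infty)=q_1$ is the constant one.*

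Choose $\eta>0$ so that $f'\le\rho<1$ on $[q_1-\eta,q_1+\eta]$. For small losses $\rho\|G\|_1<1$, so by (4) a solution confined to this interval is constant.

Suppose the claim fails along a sequence with $a+b\to0$. Translate each solution so that $|q-q_1|$ first reaches $\eta$ at $x=0$. A subsequence converges to a solution of

$$
q=\Lambda*p,\qquad p=f(q)+h,
$$

with $|q-q_1|\le\eta$ for $x\le0$ and equality at $0$. The upper limit of $|q-q_1|$ at $-\infty$ is at most $\rho$ times itself. Hence $q(-\infty)=q_1$, and (6) gives $H\equiv W(q_1)$.

From $\inf q\ge f(\inf q)+h$ we get $q\ge q_1$. Thus $S=\sup q\ge q_1+\eta$. Take $P=f(S)+h$. Then $p-P\le0$ everywhere, so $B[p-P]\ge0$, and (5) gives

$$
H\ge Pq-\tfrac12P^2-F(q)-hq.\tag{8}
$$

Letting $q(x)\to S$, we obtain

$$
W(q_1)\ge\widetilde W(S),\qquad \widetilde W=W-\tfrac12W'^2 .
$$

But $\widetilde W'=f'W'$. So $\widetilde W$ has the same intervals of monotonicity as $W$ and the same values at the uniform states. Since $W(q_2)>W(q_1)$, we have $\widetilde W(S)>W(q_1)$ for every $S>q_1$. This is a contradiction.

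### B. The large losses

*For each $h$ there is $s_2(h)$ such that no kink exists when $a+b>s_2$ and either $\theta=0$ or $a=0$.*

Choose $q_0<c_1<c_2<c_3<q_2$ with $c_3=f(c_1)+h$. This is possible because $q<f(q)+h<q_2$ on $(q_0,q_2)$. For a kink, put

$$
\bar q=k*q,\qquad y=k*f(q)+h+b\bar q',\qquad\text{so that}\qquad q=y+ay'.
$$

Both $\bar q$ and $y$ go from $q_1$ to $q_2$. Let $x_*$ be the first point where $\bar q=c_2$ or $y=c_3$. In the first case $\bar q'\ge0$ and $y\le c_3$ there. In the second case $y'\ge0$ and $\bar q\le c_2$. So at $x_*$

$$
\text{either}\quad k*q=c_2,\ \ k*f(q)\le f(c_1),
\qquad\text{or}\quad k*q\le c_2,\ \ q\ge c_3.\tag{9}
$$

If $\theta=0$, then $q$ crosses $[c_1,c_2]$ or $[c_2,c_3]$ within $[x_*-1,x_*+1]$. By (7) and the Cauchy–Schwarz inequality,

$$
D\ge\tfrac12(a+b)\,\min\Big(1,\min_{[c_1,c_3]}f'\Big)\,\min(c_2-c_1,\,c_3-c_2)^2 ,
$$

which bounds $a+b$.

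If $a=0$, then (7) gives $|q(x)-q(x_*)|\le(D|x-x_*|/b)^{1/2}$. As $f$ is Lipschitz, at $x_*$ we have $k*q=q+O(b^{-1/2})$ and $k*f(q)=f(q)+O(b^{-1/2})$, uniformly in $\theta$. For large $b$ this contradicts (9).

### C. The continuation of the shock

*Consider a piecewise smooth path of parameters $(h,a,b)$ with $\theta=0$ and $a+b>0$, one end of which has $a+b>s_2(h)$. If no point of the path carries a kink, then a shock exists at the other end.*

We prolong the path from its large-loss end. First we go straight to $a=0$ and a very large $b$, and then we raise $\theta$ from 0 to 1. By Sec. III B no kinks are met. Parametrise the whole path smoothly by $t\in[0,1]$, constantly near the ends, with $t=0$ at $\theta=1$.

**The map.** Let $\mathcal X$ be the space of continuous functions vanishing at $\pm\infty$, with the supremum norm. Put $\chi=1/(1+e^{-x})$ and write $q=q_1+(q_0-q_1)\chi+v$ with $v\in\mathcal X$. Choose a smooth bounded $\zeta\ge0$ that vanishes near 0 and is positive at all the values of $q_0-q_1$ on the path. Define

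$$
\Phi(t,v)=\Big(q-G*[f(q)+h],\ \int(1-\chi)\,\zeta(q-q_1)\,dx-1\Big)\in\mathcal X\times\mathbb R .
$$

Locally in $(t,v)$ the integrand vanishes on a fixed left half-line, so $\Phi$ is $C^2$. For a shock, the function

$$
\Theta(\xi)=\int[1-\chi(x-\xi)]\,\zeta(q(x)-q_1)\,dx
$$

increases from 0 to $\infty$ with $\Theta'>0$. Thus the zeros of $\Phi$ are the shocks, with one translate of each.

**The zero set is compact.** Take shocks $q^{(j)}$ with $t_j\to t$. Translate each so that $|q^{(j)}-q_1|$ first reaches a small fixed $\eta$ at $x=0$. A subsequence converges locally to a nonconstant solution $q$, which leaves $q_1$ by Sec. II C. There are no kinks on the path, so $q$ is a shock.

Suppose the convergence is not uniform. By the intermediate value theorem there are then points $x_j\to\pm\infty$ at which $|q^{(j)}(x_j)-q(\pm\infty)|$ equals a small fixed positive number. The translates $q^{(j)}(\cdot+x_j)$ have a second nonconstant solution as a limit.

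By Fatou's lemma the two limits together dissipate at most $W(q_0)-W(q_1)$. But $q$ alone dissipates that much, which is a contradiction. So the convergence is uniform. The roots of $\Theta=1$ then converge too, and compactness follows.

**The derivative is Fredholm.** The derivative of the first component of $\Phi$ in $v$ is

$$
\mathcal Lz=z-G*[f'(q)z].
$$

Put $\sigma_-=f'(q_1)<1$ and $\sigma_+=f'(q_0)>1$. Let $\mathcal L_\pm$ be the convolutions with $\delta-\sigma_\pm G=M_0^{-1}*M_{\sigma_\pm}$. They are invertible by Sec. II B.

By the Arzelà–Ascoli theorem, an $L^1$ convolution has a compact commutator with $\chi$, and its product with a multiplier from $\mathcal X$ is compact. Hence, modulo compact operators, $\mathcal L$ equals $(1-\chi)\mathcal L_-+\chi\mathcal L_+$ and has the inverse $(1-\chi)\mathcal L_-^{-1}+\chi\mathcal L_+^{-1}$. So $\mathcal L$ is Fredholm, and by continuity its index does not depend on $(t,v)$.

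**The starting point.** At $t=0$ the equation is

$$
q''+bq'=W'(q).
$$

The point $(q,q')=(q_1,0)$ is a saddle. On its lower unstable branch $(e^{bx}q')'<0$, so $q$ decreases for ever. The upper branch enters the triangle

$$
q>q_1,\qquad 0<q'<\tfrac b2(q_0-q).
$$

This triangle is forward invariant once $b^2>4\max_{[q_1,q_0]}|W''|$, so the branch ends at $q_0$. Thus $\Phi(0,\cdot)$ has exactly one zero.

At this zero, the equation $\mathcal L(g+z)=g$ with $g\in\mathcal X$ reads

$$
z''+bz'-W''(q)z=-f'(q)g .
$$

The limiting homogeneous equation is a saddle at $-\infty$ and a sink at $+\infty$. So for each $g$ the solutions in $\mathcal X$ form a line. Hence $\mathcal L$ is onto, and its kernel is spanned by $q'$. Since $\Theta'>0$, the derivative $\partial_v\Phi$ is invertible here. It follows that $\Phi$, as a map of $(t,v)$, has index 1 everywhere.

**The count.** We use two results of Smale [15]. A $C^1$ Fredholm map is locally proper. A $C^2$ Fredholm map of index 1 between separable Banach spaces has a dense set of regular values.

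By the first result, $\Phi$ is proper on a closed neighbourhood of its compact zero set. In that neighbourhood the preimage of a sufficiently small regular value is a compact one-dimensional manifold, with boundary only at $t=0$ and $t=1$. By the inverse function theorem it has exactly one boundary point at $t=0$. It therefore has one at $t=1$. Letting the regular value tend to zero gives the required shock.

### D. The existence of the kink

Let $Q_1<Q_2$ and $V_i=V(Q_i)$, and let $U$ be given by the jump condition $LU^2=(V_2-V_1)/(Q_2-Q_1)$. If $U$ exceeds both $u(Q_1)$ and $u(Q_2)$, then (2) holds and these states are $q_1,q_2$ for some $h$. The condition $D>0$ reads

$$
\int_{Q_1}^{Q_2}V\,dQ<\tfrac12(V_1+V_2)(Q_2-Q_1).\tag{10}
$$

This is the constraint (49) of [1].

**Theorem 1.** *Let $U>u(Q_1),u(Q_2)$. Equation (1) has a kink with $Q_1$ ahead and $Q_2$ behind, for some nonzero losses, if and only if (10) holds. When it holds:*

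*(a) For small $a+b$, no nonconstant wave of speed $U$ has $Q_1$ ahead of it.*

*(b) For large $a+b$, the shock exists and the kink does not.*

*(c) Every piecewise smooth curve from the origin to infinity in the quadrant $a,b\ge0$ contains a point at which the kink exists.*

Necessity follows from (7), part (a) from Sec. III A, and part (b) from Secs. III B and III C. If a curve in (c) carried no kink, Sec. III C would give a shock at arbitrarily small losses, contrary to (a). This completes the proof.

In particular, the ratio of the two losses can be prescribed, and either resistor alone is enough.

## IV. The weakly lossy line

From now on $\theta=0$. By Sec. II D there is a compact interval $J$ containing the values of all solutions with small losses. Fix $m\in(0,1)$ with $m<\min_Jf'$. Then $g(q)=f(q)-mq$ strictly increases on $J$.

### A. The positive kernel

For $a>0$ the kernel $\Lambda+a\Lambda'$ changes sign, however small $a$ is. Moving the term $mq$ to the linear part of the equation restores positivity.

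*For $a+b$ below a bound depending only on $m$, we have $M_m^{-1}\ge0$ and $G_m\ge0$, and $G_m>0$ almost everywhere on $(-1,1)$.*

Choose $\mu>0$ with $m\int_0^{1/2}\Lambda(z)e^{\mu z}dz\ge6$. Let $E(x)=e^{-\mu x}$ for $x>0$ and $E(x)=0$ otherwise. Then $m\Lambda*E\ge6E$ for $x\ge\frac12$. Put $c=am+b$ and $T=\delta+\frac m6E$, and require

$$
c\mu\le \tfrac m2,\qquad c\le\tfrac m6e^{-\mu},\qquad 2ab\le1.\tag{11}
$$

Using $E'=\delta-\mu E$, we find $M_m*T=(1+2ab)\delta-N$, where

$$
N=ab(\delta_1+\delta_{-1})*T+m\Lambda+c\Lambda'
+\tfrac m6\big[c\Lambda+(m-c\mu)\Lambda*E-(1+2ab)E\big].
$$

Put $N_0=m\Lambda+\frac{m^2}{12}\Lambda*E$. Then $N_0\ge\frac m2E$. On $(0,\frac12)$ this follows from the first term, and for $x\ge\frac12$ from the second. Therefore

$$
N\ge N_0-\tfrac m3E-c\,\mathbf 1_{(0,1)}\ge0 .
$$

The mass of $N$ is less than $1+2ab$, because $M_m*T$ has positive mass. Hence

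$$
M_m^{-1}=T*\sum_{j\ge0}\frac{N^{*j}}{(1+2ab)^{j+1}}\ge0 .
$$

Finally, $am\le c$ gives

$$
m(\Lambda+a\Lambda')*T\ge N_0-c\,\mathbf 1_{(0,1)} .
$$

The right-hand side is nonnegative, and it is positive on $(-1,1)$. This proves the claim about $G_m$.

### B. The comparison of profiles

Assume (11). For a continuous $\phi$ with values in $J$, put

$$
\mathcal E[\phi]=(1-m)\big[\phi-G_m*g(\phi)\big]=(1-m)M_m^{-1}*\mathcal R[\phi].
$$

This is an average of $\mathcal R[\phi]$ with respect to a probability measure. Solutions satisfy $\mathcal E[q]=h$.

Taking the supremum and the infimum in this equation gives $W'(\sup q)\le0\le W'(\inf q)$. Hence $q_1\le q\le q_2$. Since $G_m>0$ near 0, the set where $q=q_1$ is open as well as closed. So a nonconstant solution has $q>q_1$ everywhere.

**Comparison.** *Let $\phi,\psi$ be continuous, with values in $J$ and limits $\phi_\pm,\psi_\pm$ at $\pm\infty$. Suppose that*

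$$
f'(\psi_\pm)<1,\qquad \psi>\psi_-,\qquad \phi\le\psi_+,\qquad \phi_-\le\psi_-<\phi_+,
$$

*and that $\sup\mathcal E[\phi]\le\inf\mathcal E[\psi]$. Then $\phi(\cdot-\xi_*)=\psi$ for some $\xi_*$, and $\phi(\cdot-\xi)\le\psi$ for all $\xi\ge\xi_*$.*

To prove this, put $d_\xi=\phi(\cdot-\xi)-\psi$. Then

$$
d_\xi\le G_m*\big[g(\psi+d_\xi)-g(\psi)\big].\tag{12}
$$

Since $g'(\psi_\pm)<1-m$, there are $X,\eta>0$ and $\rho<1$ such that

$$
g(\psi(x)+d)-g(\psi(x))\le\rho(1-m)d\qquad\text{for } |x|\ge X,\ 0\le d\le\eta .
$$

Suppose that $d_\xi\le\eta$ everywhere and $d_\xi\le0$ on $[-X,X]$. Then (12) gives $\sup d_\xi^+\le\rho\sup d_\xi^+$, so $d_\xi\le0$ everywhere.

Both suppositions hold for large $\xi$. Far to the right, $\phi\le\psi_+\le\psi+\eta$. On the remaining half-line, $\phi(\cdot-\xi)$ tends uniformly to $\phi_-$, and $\phi_-<\psi$. On the other hand, $\phi_+>\psi_-$ implies that $d_\xi$ is somewhere positive for very negative $\xi$.

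Let $\xi_*$ be the least number such that $d_\xi\le0$ for all $\xi\ge\xi_*$. If $d_{\xi_*}$ were negative on $[-X,X]$, the two suppositions would also hold for slightly smaller $\xi$, by uniform continuity. So $d_{\xi_*}$ has a zero. By (12) its zero set is open, and hence it is the whole line.

### C. The kinetic relation

Call $\phi$ a *trial profile* if it is continuous and strictly increasing, takes values in $J$, and has $\phi_-<\ell_-$ and $\phi_+>\ell_+$.

**Theorem 2.** *For each speed in the range (2) there is $s_0>0$ such that the following hold for $0<a+b\le s_0$.*

*(a) A kink exists for exactly one value $h=h_*(a,b)$. It is unique up to translation, and $q'>0$.*

*(b) The shock from $q_1$ to $q_0$ exists if and only if $h>h_*(a,b)$.*

*(c) The function $h_*$ strictly decreases in $a$ and in $b$, and it tends to $h_M$ as $a+b\to0$.*

*(d) Every trial profile satisfies*

$$
\inf_x\mathcal R[\phi]\le h_*\le\sup_x\mathcal R[\phi].\tag{13}
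$$

**Existence.** Fix $h'\in(h_-,h_M)$, and take $s_0<s_1(h')$ so small that (11) holds. There is then no shock at $h'$. Consider the path that raises $h$ from $h'$ to $h_M$ and then increases the losses. By Sec. III C it carries a kink. By (7) the kink lies on the first leg, so $h'\le h_*<h_M$.

**Uniqueness.** Let $\phi,\psi$ be kinks with constants $h\le\tilde h$. The comparison applies, because $q_1$ and $q_2$ increase with $h$. So the kinks are translates and $h=\tilde h$. Since $h'$ was arbitrary, this also gives the limit in (c).

Taking $\phi=\psi$ forces $\xi_*=0$, so the kink is nondecreasing. The identity $q'=G_m*[g'(q)q']$ shows that the zero set of $q'$ is open. It is also closed, so it is empty.

**The shocks.** For $h\le h_*$, the comparison would make a shock $\phi$ a translate of the kink $\psi$, which is impossible. For $h>h_*$, the path that moves $h$ to $h_M$ and then increases the losses carries no kink. So the shock exists by Sec. III C.

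**Dependence on the losses.** Let $\psi$ be the kink for $\tilde a\ge a$ and $\tilde b\ge b$, with at least one inequality strict, and let $\tilde h$ be its constant. Put $y=\Lambda*[f(\psi)+\tilde b\psi']$. The function $y'$ is bounded and $y'+\tilde ay''=\psi'>0$, so $y'>0$. With the operators belonging to $(a,b)$,

$$
\mathcal E[\psi]=\tilde h+(1-m)\big[(\tilde a-a)M_m^{-1}*y'+(\tilde b-b)G_m*\psi'\big]>\tilde h .
$$

If $\tilde h\ge h_*(a,b)$, the comparison would make $\psi$ the kink for $(a,b)$. Then $\mathcal E[\psi]=h_*(a,b)\le\tilde h$, a contradiction.

**The bounds.** The limits of $\mathcal R[\phi]$ are $\phi_\pm-f(\phi_\pm)$. If $h_*>\sup\mathcal R[\phi]$, then $\phi_-<q_1$ and $\phi_+<q_2$. The comparison makes $\phi$ a translate of the kink, which contradicts the strict inequality.

If $h<\inf\mathcal R[\phi]$, then $\phi_->q_1$ and $\phi_+>q_2$. The comparison, with the trial profile as the upper function, excludes both a kink and a shock at this $h$. This proves (13) and completes the proof.

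The last step has a further consequence. *Parts (a), (b) and (d) hold whenever $a+b>0$, (11) holds, and some trial profile has $\inf\mathcal R[\phi]>h_-$.* Indeed, any $h'$ between these two numbers can then be used in the existence argument.

Part (b) corrects the statement in [1] that the energy inequality suffices for a shock. For $h\le h_*$ we have $W(q_0)>W(q_1)$ and $u(q_1)<U<u(q_0)$, yet there is no shock. This is the lattice version of the phenomenon found in [9].

## V. The lattice and the quasi-continuum

### A. How large is the error for weak kinks?

Take the cubic law of [1],

$$
Q=\text{const}+C_0(\alpha V+\beta V^2+\gamma V^3),\qquad C_0,\gamma>0,\quad\beta^2<3\alpha\gamma .
$$

The capacitance has its minimum $C_*=C_0(\alpha-\beta^2/3\gamma)$ at $V_*=-\beta/3\gamma$. Define

$$
\epsilon=\sqrt{1-LU^2C_*},\qquad A=\frac{\epsilon}{\sqrt{LU^2C_0\gamma}},\qquad
\tau_R=\frac L{R_L}+R_CC_*,\qquad \nu=\frac{U\tau_R}{\epsilon}.
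$$

Then $a+b(1-\epsilon^2)=\nu\epsilon$. Substitute

$$
V=V_*+A\,y(\epsilon x),\qquad h=Q_*-f(Q_*)+\frac{A\epsilon^2}{LU^2}\lambda .
$$

With $\Lambda_\epsilon(X)=\epsilon^{-1}\Lambda(X/\epsilon)$, Eq. (3) becomes exactly

$$
y^3-y+\epsilon^{-2}\Big\{y-\Lambda_\epsilon*(1+a\epsilon\partial)\big[y+b\epsilon\,\partial\big(y+\epsilon^2(y^3-y)\big)\big]\Big\}=\lambda .\tag{14}
$$

The interval $(h_-,h_+)$ corresponds to $|\lambda|<2/(3\sqrt3)$, and $\ell_\pm$ correspond to $y=\pm1/\sqrt3$. The formal limit of (14) is the quasi-continuum equation

$$
y^3-y-\tfrac1{12}y''-\nu y'=\lambda.\tag{15}
$$

In these variables the solution found in [1] is

$$
Y(X)=-\sqrt{\tfrac23}\,\nu+w\tanh(\sqrt6\,wX),\qquad w=\sqrt{1-2\nu^2}.\tag{16}
$$

Its constant is $\lambda_\nu=y_0^3-y_0$, where $y_0=\sqrt{8/3}\,\nu$. For $0<\nu<1/\sqrt8$, the number $y_0$ is the middle root of $y^3-y=\lambda_\nu$, and $Y$ joins the two outer roots.

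**Theorem 3.** *Fix $\nu\in(0,1/\sqrt8)$. For small $\epsilon$, and for any division of $\tau_R$ between the resistors, the lattice has exactly one rising kink of speed $U$, up to translation. Its end voltages satisfy*

$$
V_1+V_2=-\frac{2\beta}{3\gamma}-\frac{4\tau_R}{\sqrt{6LC_0\gamma}}+O(\epsilon^3),\qquad V_2-V_1=2Aw+O(\epsilon^3).\tag{17}
$$

*After a translation, its profile $y$ tends to $Y$ uniformly as $\epsilon\to0$.*

The small-loss bound of Sec. II D is uniform as $\epsilon\to0$. So $J$ and $m$ can be fixed, with $Q_*$ in the interior of $J$. Since $a,b=O(\epsilon)$, condition (11) holds for small $\epsilon$.

Use (16) as a trial profile. Taylor's formula gives $\Lambda_\epsilon*Y=Y+\epsilon^2Y''/12+O(\epsilon^4)$. So the left-hand side of (14) equals $\lambda_\nu+O(\epsilon^2)$ uniformly on the line. As $\lambda_\nu>-2/(3\sqrt3)$, the consequence noted after Theorem 2 gives a unique monotone kink. By (13) its constant is $\lambda_*=\lambda_\nu+O(\epsilon^2)$. Its end states are simple roots of $y^3-y=\lambda_*$, which gives (17).

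Now normalise the kink by $y(0)=Y(0)$. By Helly's theorem, any sequence of these monotone profiles with $\epsilon\to0$ has a pointwise convergent subsequence. Moving the linear operators in (14) onto a test function shows that the limit solves (15) with $\lambda=\lambda_\nu$. Being also monotone, the limit is smooth.

Its value at 0 lies strictly between the lowest root and $y_0$. So it is the rising unstable branch of the lowest root, which is $Y$. Monotonicity and the convergence of the end states make the convergence uniform. This completes the proof.

The first relation in (17) is Eq. (53) of [1] for a rising kink, now with a bound on its error.

### B. Are the kinks always monotone?

The kinks of [1] are monotone. In the lattice this can fail, so the restriction to small losses in Theorem 2 cannot be dropped.

Take $V\propto\tanh(Q/Q_s)$ and $a=0$. After rescaling $q$ we have $f(q)=\tanh Kq$ with $K=u^2(0)/U^2$. Let $h=-\frac12$. As $K\to\infty$,

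$$
F\to|q|\ \text{uniformly},\qquad q_1\to-\tfrac32,\qquad q_2\to\tfrac12,\qquad D\to1 .
$$

By Theorem 1, kinks exist for large $K$. *For large $K$ none of them is monotone.*

First, their values of $b$ stay away from zero. Suppose that $b\to0$ along a sequence with $K\to\infty$. Since $|f|\le1$, Eq. (4) bounds $q$ and $q'$ uniformly. Let $x_1$ be the first point where $q=-\frac14$.

For $x\le x_1$ we have $p=-\frac32+o(1)$, so $H(x_1-1)=-\frac98+o(1)$. Inequality (8) holds for any constant $P\ge\sup p$. With $P=\frac12+b\sup|q'|$ it gives $H(x_1)\ge-\frac58+o(1)$. But by (6), $H(x_1)-H(x_1-1)\le b\sup q'^2\to0$, a contradiction.

Now suppose that a kink is monotone. Put $z=q_2-q\ge0$, $\bar z=\Lambda*z$ and $\sigma=2f'(q_2)$. Choose $x_0$ with $z(x_0)$ positive but so small that $f(q_2)-f(q)\le\sigma z$ for $x\ge x_0$. For $x\ge x_0+1$, Eq. (3) gives

$$
0\le z\le\sigma\bar z+b\bar z',\qquad \bar z'\le0 .
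$$

Together with the monotonicity of $z$, this yields

$$
e^{-\sigma/b}\,\bar z(x)\le\bar z(x+1)\le z(x)\le\sigma\bar z(x).
$$

Since $\bar z(x_0+1)>0$, we obtain $e^{-\sigma/b}\le\sigma$. This is impossible for large $K$, because $\sigma\to0$ while $b$ stays away from zero.

## VI. Conclusions

Dissipative kinks exist in the discrete lossy line for every convex–concave characteristic, with no restriction on the amplitude. Two supersonic states $Q_1<Q_2$ are joined by a kink, for suitable resistances, exactly when

$$
\int_{Q_1}^{Q_2}V\,dQ<\tfrac12(V_1+V_2)(Q_2-Q_1).
$$

For small losses each speed in the range (2) has one rising kink. The kink is itself a trial profile, so (13) gives the exact kinetic relation of the lattice,

$$
h_*=\max_\phi\inf_x\mathcal R[\phi]=\min_\phi\sup_x\mathcal R[\phi].
$$

The shock from $q_1$ to $q_0$ exists exactly for $h>h_*$.

For weak kinks in the cubic case, this relation reduces to that of [1] with an error of third order in the amplitude. Strong kinks can be non-monotone. We have not settled uniqueness at large losses or the dynamical stability of the kinks.

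## References

[1] E. Kogan, arXiv:2401.05261 (2024).

[2] E. Kogan, arXiv:2608.00723 (2026).

[3] G. Iooss, Nonlinearity **13**, 849 (2000).

[4] M. Herrmann and J. D. M. Rademacher, SIAM J. Math. Anal. **42**, 1483 (2010).

[5] A. Vainchtein and L. Truskinovsky, arXiv:2401.16593 (2024).

[6] S. Aubry and L. Proville, arXiv:0910.4890 (2009).

[7] G. James, Nonlinearity **34**, 1758 (2021).

[8] M. Herrmann, G. James, and K. Matthies, arXiv:2503.19518 (2025).

[9] D. Jacobs, B. McKinney, and M. Shearer, J. Differential Equations **116**, 448 (1995).

[10] B. Bakker and A. Scheel, arXiv:1712.08912 (2017).

[11] B. H. Bakker and J. B. van den Berg, arXiv:1907.03861 (2019).

[12] P. W. Bates, P. C. Fife, X. Ren, and X. Wang, Arch. Rational Mech. Anal. **138**, 105 (1997).

[13] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[14] S. Heinze, G. Papanicolaou, and A. Stevens, SIAM J. Appl. Math. **62**, 129 (2001).

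[15] S. Smale, Amer. J. Math. **87**, 861 (1965).
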